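\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Kos}{Kos}

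\begin{document}
\title[Denominators of partial zeta function values]{Exact denominators of partial zeta function values at zero for all Abelian extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the denominator of the value at $0$ of every $S$-imprimitive partial zeta function of an Abelian extension $K/k$ of number fields. If $K$ contains $w$ roots of unity, the denominator is $w/\gcd(|\A|,w)$, where $\A$ is an explicit finite group of classes of elements of $K$ whose $w$th roots generate Abelian extensions of $k$. The formula includes the prime $2$, and $S$ need not contain the primes dividing $w$. We also identify the extensions generated by roots of Brumer-Stark elements. A divisibility criterion of B.~Smith for certain extensions of degree $2p$ is thereby extended, unconditionally, to Abelian extensions of any degree.
\end{abstract}

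\maketitle

\section{Introduction}\label{S:intro}

The purpose of this article is to compute the denominators of the values at $0$ of partial zeta functions, for every Abelian extension of number fields.

Fix such an extension $K/k$, with Galois group $G$, and a finite set $S$ of places of $k$ that includes the Archimedean places and those ramified in $K$. Write $\mu_K$ for the group of roots of unity of $K$ and $w$ for its order. The values in question are the coefficients of
\begin{equation*}
\theta=\theta_{K/k,S}(0)=\sum_{\sigma\in G}\zeta_{K/k,S}(\sigma,0)\,\sigma^{-1}
=\sum_{\chi\in\widehat G}L_{K/k,S}(0,\overline{\chi})\,e_\chi .
\end{equation*}
They are rational \cite{Si,Sh}, and by \cite{CN,DR} they satisfy
\begin{equation}\label{E:integrality}
\Ann_{\Z[G]}(\mu_K)\cdot\theta\subseteq\Z[G].
\end{equation}
Hayes deduced from \eqref{E:integrality} that they all have the same denominator, which divides $w$ (see \cite[Proposition 1.1]{Sm}), and he expected this denominator to reflect the arithmetic of $K$. To know it is to know $\gcd(w\zeta_{K/k,S}(\sigma,0),w)$.

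Let $p$ be a prime dividing $w$, and let $p^r$ be its exact power in $w$. Suppose that $k$ is totally real and that $S$ consists of all the places above $\infty$ and above a finite set of rational primes containing $p$. In this case Gras \cite{Gr} found the $p$-part of the denominator, at every non-positive integer. The values are then governed by the Deligne-Ribet pseudo-measure, whose pole is described by Colmez's formula \cite{Co}. At $s=0$ the condition on $S$ is a serious one, because the Euler factor of a $p$-adic prime can be a zero divisor, or even zero.

Smith studied the problem without this condition, for odd $p$. He gave a sufficient condition for $w\theta\in p^r\Z[G]$ when $\mu_K\otimes\Z_p$ is cohomologically trivial (see \cite[Theorem 1.2]{Sm}). The main theorem of \cite{Sm} treats a special class of extensions of degree $2p$, called TK extensions, and assumes the $p$-local Brumer-Stark conjecture. It says that $w\theta\in p^r\Z[G]$ exactly when the $p^r$th roots of the Brumer-Stark elements of the quadratic extension $K/K^+$ generate a suitable cyclic extension of $k$.

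Radicals that are Abelian over $k$ turn out to govern the denominator in all cases. For $n\mid w$, call $\alpha\in K^\times$ \emph{$n$-Abelian} if $K(\sqrt[n]{\alpha})/k$ is Abelian.

\begin{definition}
The \textbf{group of Abelian radicals} $\A_S=\A_{K/k,S}$ is the subgroup of $K^\times/\mu_KK^{\times w}$ formed by the classes of the $w$-Abelian elements $\alpha$ such that $w$ divides $\ord_\fP(\alpha)$ for every prime $\fP$ of $K$ not above $S$. We regard its $p$-part $\A_{S,p}$ as a subgroup of $K^\times/\mu_KK^{\times p^r}$.
\end{definition}

This group is finite, by the finiteness of the class group and the $S$-unit theorem. Our main result is:

\begin{theorem}\label{T:main}
For every Abelian extension $K/k$ of number fields, every set $S$ as above, and every $\sigma$ in $G$,
\begin{equation*}
\gcd\bigl(w\,\zeta_{K/k,S}(\sigma,0),\,w\bigr)=\gcd\bigl(|\A_S|,\,w\bigr).
\end{equation*}
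Equivalently, for each divisor $n$ of $w$, the element $w\theta$ lies in $n\Z[G]$ if and only if $n$ divides $|\A_S|$.
\end{theorem}

Proposition \ref{P:idelic} expresses $|\A_S|$ as an index in the id\`ele class group of $k$. At a prime outside $S$ that divides $w$, the condition defining $\A_S$ is weaker than asking that $K(\sqrt[w]{\alpha})/K$ be unramified there.

We turn to Brumer-Stark elements, assuming $|S|\ge2$. The Brumer-Stark conjecture has been proved \cite{DK,DKSW}. Thus for each fractional ideal $\fa$ of $K$, the ideal $\fa^{w\theta}$ has a $w$-Abelian generator $\varepsilon_{\fa,K/k}$ of absolute value $1$ at all Archimedean places. It is unique up to a root of unity. For a field $k'$ between $k$ and $K$, define $\varepsilon_{\fa,K/k'}$ using the places of $k'$ above $S$. Let $M(k')$ be the field obtained by adjoining to $K$ the $p^r$th roots of all the $\varepsilon_{\fa,K/k'}$.

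\begin{theorem}\label{T:BS}
Assume $|S|\ge2$, and let $p$ be any prime dividing $w$. The following are equivalent:
\begin{enumerate}
\item $w\theta$ is in $p^r\Z[G]$;
\item $p^r$ divides $|\A_S|$;
\item $M(k)/K$ is unramified away from $p$;
\item for every field $k'$ between $k$ and $K$, the field $M(k')$ is Abelian over $k$, and $M(k')/K$ is unramified away from $p$.
\end{enumerate}
When they hold, the classes of the $\varepsilon_{\fa,K/k}$ in $K^\times/\mu_KK^{\times p^r}$ lie in the group
\begin{equation*}
\bigl\{\,\alpha^{|\A_{S,p}|/p^r} : \alpha\in\A_{S,p}\,\bigr\}.
\end{equation*}
They generate this group if no completion $k_v$ with $v\in S$ contains the group $\mu_p$ of $p$th roots of unity.
\end{theorem}

Theorem \ref{T:generalBS} identifies the group generated without the last hypothesis. Under a cyclicity condition, a single field $k'$ suffices in (iv).

\begin{corollary}\label{C:Smith}
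Assume $|S|\ge2$, and let $k\subseteq k'\subseteq K$. Suppose that no completion of $k'$ at a place above $S$ contains $\mu_p$, and that $\Cl_K$ has at most one $\Gal(K/k')$-submodule isomorphic to $\mu_p$. Then $w\theta\in p^r\Z[G]$ if and only if $M(k')/k$ is Abelian and $M(k')/K$ is unramified away from $p$. In that case $\A_{S,p}$ is cyclic of order $p^r$, and it is generated by the $\varepsilon_{\fa,K/k'}$ and also by the $\varepsilon_{\fa,K/k}$.
\end{corollary}

\begin{remark}
A TK extension satisfies these hypotheses with $k'=K^+$ and $S$ minimal, by its definition and \cite[Proposition 3.1]{Sm}. So the corollary carries the criterion of \cite[Theorem 1.3]{Sm} to extensions of any degree. The further assertion made there, that the radical extension can be taken cyclic over $k$, is specific to that setting.
\end{remark}

The deep input to the proofs is the minus part of the equivariant Tamagawa number conjecture. It was proved away from $2$ by Bullach, Burns, Daoud and Seo \cite{BBDS} and in general by Dasgupta, Kakde and Silliman \cite{DKS}, building on \cite{DK,DKSW}. It expresses a multiple of $\theta$ as a determinant over $\Z_p[G]$. The new step, taken in Section \ref{S:algebra}, is to recognize the class of $\theta$ modulo $\Z_p[G]$ as a product in the Koszul homology of $\Ann(\mu_K)$. This makes the class a determinant over $\Z/p^r\Z$. In Section \ref{S:arithmetic} we show that the kernel of the resulting matrix is $\A_{S,p}$, and that its adjugate yields the Brumer-Stark elements. The method finds the class of $\theta$ only up to a unit, so it gives the denominator but not the numerator. Section \ref{S:examples} contains examples.

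\section{The algebraic half: Koszul homology}\label{S:algebra}

Fix a prime $p\mid w$ and set $q=p^r$. For $\sigma\in G$, choose an integer $N\sigma$ such that $\sigma$ acts on $\mu_K$ as the $N\sigma$th power. The ideal $I=\Ann_{\Z[G]}(\mu_K)$ is generated by $w$ and the elements $\sigma-N\sigma$.

Exactly one local factor $R$ of $\Z_p[G]$ acts nontrivially on $\mu_K\otimes\Z_p$. The prime-to-$p$ part of $G$ acts on this group through a character with values in $\Z_p^\times$. Hence $R\cong\Z_p[\Gamma]$, where $\Gamma$ is the Sylow $p$-subgroup of $G$. We also write $I$ for the ideal $IR$, so that $R/I=\Z/q\Z$.

For a finitely generated module $M$ over $\Z[G]$ or $R$, put $\Q M=M\otimes_\Z\Q$. Let $x\mapsto\overline x$ be the natural map $M\to\Q M$, and let $\overline M$ be its image. For an ideal $J$ of finite index in $R$, put $J^{-1}=\{a\in\Q R: aJ\subseteq R\}$.

The next definition is modeled on the criterion in \cite[Ch.~IV, Proposition 1.2]{Ta} for an element to be $w$-Abelian.

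\begin{definition}
Let $d_0,\dots,d_m$ generate $I$. The module of \textbf{Abelian elements} $M^{\ab}$ consists of those $u\in\Q M$ for which there are $x_0,\dots,x_m\in M$ with
\begin{equation}\label{E:abelian}
\overline{x}_i=d_iu\quad\text{in }\Q M,\qquad d_ix_j=d_jx_i\quad\text{in }M.
\end{equation}
For a homomorphism $h\colon M\to M'$ with $M'$ torsion-free over $\Z$, set
\begin{equation*}
\A(h)=\{u\in M^{\ab}: h(u)\in M'\}/\overline M.
\end{equation*}
\end{definition}

If a redundant generator $\sum c_id_i$ is adjoined to the $d_i$, we can adjoin $\sum c_ix_i$ to the $x_i$. So $M^{\ab}$ does not depend on the generators. Taking $d_0=w$ exhibits $M^{\ab}$ as the image, under $(x_i)\mapsto\overline{x}_0/w$, of the module of solutions of $d_ix_j=d_jx_i$. Therefore $M^{\ab}$ and $\A(h)$ commute with the flat base change $\Z[G]\to R$. Clearly $I$ annihilates $M^{\ab}/\overline M$. For an $R$-module $M$ we also have
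\begin{equation}\label{E:contains}
I^{-1}\overline M\subseteq M^{\ab},
\end{equation}
since for $u=a\overline x$ we may take $x_i=(ad_i)x$.

\begin{lemma}\label{L:duality}
Let $M$ be a finitely generated $R$-module, and set $M^*=\Hom_R(M,R)$.
\begin{enumerate}
\item Evaluation gives an isomorphism $\Q M/\overline M\cong\Hom_R(M^*,\Q R/R)$.
\item If $J$ has finite index in $R$, then $J^{-1}/R$ is Pontryagin dual to $R/J$, and its annihilator is $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking the coefficient of the identity of $\Gamma$ identifies $\Hom_R(-,R)$ with $\Hom_{\Z_p}(-,\Z_p)$, and $\Hom_R(-,\Q R/R)$ with $\Hom_{\Z_p}(-,\Q_p/\Z_p)$. This reduces (i) to the same statement over $\Z_p$. It also gives (ii), because $J^{-1}/R=\Hom_R(R/J,\Q R/R)$.
\end{proof}

We fix an identification $I^{-1}/R=\Z/q\Z$. The next lemma says that $I$ is a quasi-complete intersection ideal in the sense of \cite{AHS}. Its proof is the standard argument for a pair of nested regular sequences.

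\begin{lemma}\label{L:Koszul}
Let $\mathbf d=(d_0,\dots,d_m)$ generate the ideal $I$ of $R$, and let $H_\bullet$ be the homology algebra of the Koszul complex $\Kos(\mathbf d;R)$. Then $H_1$ is free of rank $m$ over $\Z/q\Z$, and $H_\bullet$ is the exterior algebra of $H_1$.
\end{lemma}

\begin{proof}
Write $\Gamma$ as a product of cyclic groups $\langle\gamma_i\rangle$ of orders $o_i$, for $1\le i\le s$. In $Q=\Z_p[X_1,\dots,X_s]$, consider the regular sequences
\begin{equation*}
\mathbf g=(X_1^{o_1}-1,\dots,X_s^{o_s}-1),\qquad
\mathbf t=(q,X_1-N\gamma_1,\dots,X_s-N\gamma_s).
\end{equation*}
We have $Q/(\mathbf g)=R$, $Q/(\mathbf t)=\Z/q\Z$ and $(\mathbf g)\subseteq(\mathbf t)$. By regularity, the maps of differential graded algebras
\begin{equation*}
\Kos(\mathbf t;R)\longleftarrow\Kos(\mathbf t,\mathbf g;Q)\longrightarrow\Kos(\mathbf g;\Z/q\Z)
\end{equation*}
are quasi-isomorphisms. The last complex has zero differential. Thus the homology of $\Kos(\mathbf t;R)$ is the exterior algebra of $(\Z/q\Z)^s$.

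Both $\mathbf d$ and $\mathbf t$ generate $I$. A change of basis therefore identifies $\Kos(\mathbf d,\mathbf t;R)$ with each of $\Kos(\mathbf d,\mathbf 0;R)$ and $\Kos(\mathbf 0,\mathbf t;R)$. Taking homology, we get an isomorphism of graded algebras
\begin{equation*}
H_\bullet\otimes\textstyle\bigwedge^\bullet(\Z/q\Z)^{s+1}\cong\bigwedge^\bullet(\Z/q\Z)^{s+m+1}.
\end{equation*}
In degree $1$ this shows that $H_1$ is free of rank $m$. Dividing by the ideal generated by $(\Z/q\Z)^{s+1}$ gives the second assertion.
\end{proof}

For the rest of the section, suppose we are given:
\begin{itemize}
\item an $R$-module $V$ whose $\Z_p$-torsion submodule is isomorphic to $R/I$;
\item a free submodule $V_0$ with basis $e_1,\dots,e_m$, where $m\ge1$, such that $V/V_0\cong R/\delta R$ for a non-zero-divisor $\delta$;
\item a homomorphism $f=(f_1,\dots,f_m)\colon V\to R^m$.
\end{itemize}
We wish to find the class in $\Q R/R$ of
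\begin{equation*}
\vartheta=\delta^{-1}\det\bigl(f_j(e_i)\bigr).
\end{equation*}

Lifting a generator of $V/V_0$ gives a presentation
\begin{equation*}
V=F/Rd,\qquad F=\bigoplus_{i=0}^mRe_i,\qquad d=\sum_{i=0}^md_ie_i,\qquad d_0=\delta.
\end{equation*}
If $J=(d_0,\dots,d_m)$, the torsion submodule of $V$ is $(\Q Rd\cap F)/Rd\cong J^{-1}/R$. Comparing annihilators by Lemma \ref{L:duality}, we find that $J=I$.

Realize $\Kos(\mathbf d;R)$ as $\bigwedge^\bullet F^*$, with differential $\partial$ given by contraction with $d$. Denote its cycles and boundaries by $Z_\bullet$ and $B_\bullet$. Then $Z_1=V^*$, so each $f_j$ is a cycle. The module $B_1$ is generated by the elements $d_ie_j^*-d_je_i^*$.

\begin{proposition}\label{P:dual}
An element $u\in\Q V$ lies in $V^{\ab}$ if and only if $h(u)\in R$ for all $h\in B_1$. Consequently, evaluation gives an isomorphism
\begin{equation*}
V^{\ab}/\overline V\cong\Hom(H_1,I^{-1}/R).
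\end{equation*}
\end{proposition}

\begin{proof}
Lift $u$ to $\hat u=\sum u_je_j\in\Q F$, and set $c_{ij}=d_iu_j-d_ju_i$. We must show that $u\in V^{\ab}$ if and only if all the $c_{ij}$ lie in $R$.

Suppose they do. Then $\hat x_i=d_i\hat u-u_id=\sum_jc_{ij}e_j$ lies in $F$, and $d_i\hat x_j-d_j\hat x_i=-c_{ij}d$ lies in $Rd$. The images of the $\hat x_i$ in $V$ therefore satisfy \eqref{E:abelian}.

Conversely, let $x_0,\dots,x_m$ satisfy \eqref{E:abelian}. A lift of $x_i$ to $F$ has the form $\hat x_i=d_i\hat u+y_id$ with $y_i\in\Q R$. Its coordinates $a_{ij}=d_iu_j+y_id_j$ lie in $R$. Put $b_{ij}=d_iy_j-d_jy_i$. Then $b_{ij}d=d_i\hat x_j-d_j\hat x_i$ lies in $Rd$, so $b_{ij}\in R$. Hence $c_{ij}=a_{ij}-a_{ji}+b_{ij}$ lies in $R$.

By Lemma \ref{L:duality}, it follows that $V^{\ab}/\overline V\cong\Hom_R(Z_1/B_1,\Q R/R)$. These homomorphisms take values in $I^{-1}/R$, because $I$ annihilates $H_1$.
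\end{proof}

Choose a basis $h_1,\dots,h_m$ of $H_1$, and use it to identify $V^{\ab}/\overline V$ with $(\Z/q\Z)^m$. Define an $m\times m$ matrix $\Phi$ over $\Z/q\Z$ by writing the homology class of $f_j$ as $\sum_i\Phi_{ji}h_i$. Then $\Phi$ is also the matrix of the map
\begin{equation*}
V^{\ab}/\overline V\longrightarrow(I^{-1}/R)^m
\end{equation*}
induced by $f$. In particular, $\A(f)=\ker\Phi$.

\begin{theorem}\label{T:determinant}
There is a unit $c\in(\Z/q\Z)^\times$ with the following properties.
\begin{enumerate}
\item The element $\vartheta$ lies in $I^{-1}$, and its class in $I^{-1}/R$ is $c\det\Phi$.
\item Let $y\in\Q V$ be such that $b=f(y)$ lies in $R^m$. Then $\vartheta y\in V^{\ab}$, and its class in $V^{\ab}/\overline V$ is $c\adj(\Phi)\,(b\bmod I)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $\varpi=\partial(e_0^*\wedge\dots\wedge e_m^*)$. Its coordinates are the $\pm d_i$. The Koszul complex becomes exact after tensoring with $\Q$, so
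\begin{equation*}
Z_{m+1}=0,\qquad Z_m=I^{-1}\varpi,\qquad B_m=R\varpi.
\end{equation*}
This identifies $H_m$ with $I^{-1}/R=\Z/q\Z$. By Lemma \ref{L:Koszul}, the product $h_1\cdots h_m$ corresponds to a unit $c$.

The cycle $f_1\wedge\dots\wedge f_m$ lies in $I^{-1}\varpi$. Comparing coefficients of $e_1^*\wedge\dots\wedge e_m^*$ shows that
\begin{equation*}
f_1\wedge\dots\wedge f_m=\vartheta\varpi .
\end{equation*}
The homology class of the left side is $\det\Phi\cdot h_1\cdots h_m$, which proves (i).

For (ii), let $h\in Z_1$. The product $h\wedge f_1\wedge\dots\wedge f_m$ lies in $Z_{m+1}=0$. Contracting it with a lift of $y$ to $\Q F$ gives
\begin{equation*}
h(\vartheta y)\,\varpi=\sum_{j=1}^mb_j\,f_1\wedge\dots\wedge f_{j-1}\wedge h\wedge f_{j+1}\wedge\dots\wedge f_m .
\end{equation*}
If $h$ is a boundary, so is the right side, and then $h(\vartheta y)\in R$. Thus $\vartheta y\in V^{\ab}$ by Proposition \ref{P:dual}. If $h$ represents $h_i$, the $j$th term on the right has class $cb_j$ times the $(j,i)$ cofactor of $\Phi$. This is the asserted formula for the $i$th coordinate of $\vartheta y$.
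\end{proof}

We end the section with some linear algebra.

\begin{lemma}\label{L:matrix}
Let $\Phi$ be any $m\times m$ matrix over $\Z/q\Z$. Set $A=\ker\Phi$ and $g=\gcd(|A|,q)$.
\begin{enumerate}
\item $\det\Phi$ and $|A|$ generate the same ideal of $\Z/q\Z$.
\item For $1\le l\le m$, let $A'$ be the kernel of the last $m-l$ rows of $\Phi$. Then $z=|A'|/q^l$ and $e=z\,|zA'\cap A|/g$ are integers, and the first $l$ columns of $\adj\Phi$ span
\begin{equation*}
e\cdot\{x\in zA':(q/g)x\in A\}.
\end{equation*}
\item If $q$ divides $|A|$, the image of $\adj\Phi$ is $(|A|/q)A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by diagonalizing $\Phi$, and (iii) is the case $l=m$ of (ii).

For (ii), we may change basis in the source. We may also perform row operations within the first $l$ rows and within the last $m-l$ rows. So assume that
\begin{equation*}
\Phi=\begin{pmatrix}\Phi_1&*\\0&\Phi_2\end{pmatrix},\qquad
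\Phi_1=\mathrm{diag}(p^{a_1},\dots,p^{a_l}).
\end{equation*}
Then $A'=(\Z/q\Z)^l\oplus\ker\Phi_2$. Hence $z=|\ker\Phi_2|=p^t$ for some $t\ge0$, and $zA'=p^t(\Z/q\Z)^l$. Put $a=\sum a_i$. By (i), $\det\Phi_2$ is a unit times $p^t$. The span $X$ of the first $l$ columns of $\adj\Phi$ and the number $g$ are thus given by
\begin{equation*}
X=\bigoplus_{i=1}^lp^{t+a-a_i}(\Z/q\Z),\qquad g=p^\gamma,\qquad\gamma=\min(r,t+a).
\end{equation*}

If $t\ge r$, then $g\mid z$ and $X=zA'=0$, as required. Suppose $t<r$. Replacing each $a_i$ by $\min(a_i,r-t)$ changes neither the displayed values of $X$ and $\gamma$ nor the restriction of $\Phi$ to $zA'$. After this replacement, $|zA'\cap A|=p^a$ and $e=p^{t+a-\gamma}$. Since $\gamma-a_i\ge t$, we have
\begin{equation*}
\{x\in zA':(q/g)\Phi x=0\}=\bigoplus_{i=1}^lp^{\gamma-a_i}(\Z/q\Z).
\end{equation*}
Multiplying by $e$ gives $X$.
\end{proof}

\section{The arithmetic half: Abelian radicals}\label{S:arithmetic}

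We keep the notation of Section \ref{S:algebra}. For a place $v$ of $k$, let $G_v$ be its decomposition group, and let $\sigma_v$ be its Frobenius automorphism when $v\notin S$.

Choose a prime $\ft\notin S$ whose residue characteristic exceeds both $w$ and $[k:\Q]+1$. The element $\delta=1-\sigma_\ft^{-1}N\ft$ is not a zero divisor in $\Z[G]$. Next choose a finite set $S'\supsetneq S$ of places, not containing $\ft$, with two properties: the groups $G_v$ for $v\in S'$ cover $G$, and the primes above $S'$ generate the ray class group modulo $\ft$ of each field between $k$ and $K$. We can arrange for $S'$ to contain any finite set of primes given in advance.

Let $U$ be the group of $S'$-units of $K$. Let $D$ be the group of fractional ideals of $K$ supported above $S'\setminus S$, and let $\dv\colon U\to D$ be the divisor map. Fix an Archimedean place $\infty$ of $k$, and set
\begin{equation*}
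m=|S'|-1,\qquad Y=\bigoplus_{v\in S'\setminus\{\infty\}}\Z[G].
\end{equation*}
We embed $D$ in $Y$ by sending a chosen prime above $v$ to the element $\sum_{\sigma\in G_v}\sigma$ of the summand indexed by $v$.

\begin{proposition}\label{P:complex}
There are a finitely generated $\Z[G]$-module $V\supseteq U$, a submodule $V_0$, and a homomorphism $f\colon V\to Y$ such that:
\begin{enumerate}
\item $V/U$ is torsion-free, $f^{-1}(D)=U$, and $f|_U=\dv$;
\item $Y/(D+f(V))$ embeds in $\bigoplus_{v\in S}\Z[G/G_v]$;
\item $V/V_0\cong\Z[G]/(\delta)$, and $V_0\otimes\Z_p$ is free of rank $m$ over $\Z_p[G]$;
\item the determinant of $f\colon V_0\otimes\Z_p\to Y\otimes\Z_p$ is $\delta\theta$ times a unit of $\Z_p[G]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We recall the construction of Ritter and Weiss \cite{RW}, in the form given in \cite[Appendix A]{DK} and \cite[\S2.1]{DKS}. For a subgroup $H$ of $G$, let $\Delta H$ be the ideal of $\Z[G]$ generated by the elements $\sigma-1$ with $\sigma\in H$. The local and global fundamental classes give a commutative diagram with exact rows
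\begin{equation*}
\begin{CD}
0@>>>J_{S'}@>>>\widetilde V@>{\rho}>>\bigoplus_{v\in S'}\Delta G_v@>>>0\\
@.@VVV@VVV@VV{\Sigma}V\\
0@>>>C_K@>>>\mathfrak O@>>>\Delta G@>>>0.
\end{CD}
\end{equation*}
Here $J_{S'}$ is the group of $S'$-id\`eles of $K$, $C_K$ is the id\`ele class group, and $\Sigma$ is summation.

Let $\pi$ be the endomorphism of $\bigoplus_{v\in S'}\Z[G]$ that is the identity at $v\in S$ and multiplication by $1-\sigma_v^{-1}$ at $v\notin S$. Its kernel is $D$. The construction provides a map $\tilde f\colon\widetilde V\to\bigoplus_{v\in S'}\Z[G]$ with $\pi\tilde f=\rho$. On $J_{S'}$ it is the divisor map to $D$, up to a sign convention that plays no role. The module $V$ is the kernel of $\widetilde V\to\mathfrak O$. The map $\tilde f$ sends $V$ into $\ker(\Sigma\pi)$, which we identify with $Y$ by forgetting the coordinate at $\infty$. This defines $f$. Replacing the local units above $\ft$ by the principal units gives a submodule $\widetilde V_0$ of $\widetilde V$ that surjects onto $\mathfrak O$, and $V_0=V\cap\widetilde V_0$.

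The map $J_{S'}\to C_K$ is onto, with kernel $U$. By the snake lemma, $\pi f$ induces an isomorphism $V/U\cong\ker\Sigma$. This gives (i). It also gives $Y/(D+f(V))\cong\pi(Y)/\ker\Sigma$. The coordinates at $v\in S$ embed this quotient in $\bigoplus_{v\in S}\Z[G]/\Delta G_v$, which is (ii). Next,
\begin{equation*}
V/V_0\cong\widetilde V/\widetilde V_0\cong(\cO_K/\ft\cO_K)^\times\cong\Z[G]/(\delta).
\end{equation*}
The freeness in (iii) is proved in \cite[Appendix A]{DK}; see \cite[\S2.2]{DKS}.

Write $\Theta$ for the determinant in (iv). We use the following results.
\begin{itemize}
\item[(a)] For $k\subseteq E\subseteq K$, the element $\Theta$ restricts to the determinant for $E/k$ formed with the same $S$, $S'$ and $\ft$. Adding to $S$ an unramified prime $v\in S'$ multiplies $\Theta$ by $1-\sigma_v^{-1}$ \cite[\S2.2]{DKS}.
\item[(b)] If $k$ is totally real, $K$ is CM with complex conjugation $\tau$, and $S$ is minimal, then $\Theta$ is $\delta\theta$ times a unit in the ring $\Z_p[G]/(1+\tau)$. This holds for every $p$, including $2$ \cite[Theorem 3]{DKS}.
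\end{itemize}

We compare $\Theta$ and $\delta\theta$ one character at a time. By (i), the kernel of $f$ is the group $\cO_{K,S}^\times$ of $S$-units. So $\chi(\Theta)=0$ exactly when $\chi$ occurs in $\cO_{K,S}^\times\otimes\mathbb C$, and by \cite[Ch.~I, Proposition 3.4]{Ta} this happens exactly when $\chi(\theta)=0$. In particular, (iv) is clear if $\theta=0$. By the same reference, two cases remain.

In the first, $|S|=1$ and only the trivial character is nonzero on $\theta$. The field $k$ is $\Q$ or imaginary quadratic. By (a) with $E=k$, the value of $\Theta$ at the trivial character is a $p$-adic unit times the order of the ray class group of $k$ modulo $\ft$. This order is $|\Cl_k|(N\ft-1)/|\mu_k|=(1-N\ft)\zeta_k(0)$, which proves (iv).

In the second, $k$ is totally real and every character that is nonzero on $\theta$ is totally odd. The totally odd characters of $G$ cut out a CM field $E$. By (a) and (b), the images of $\Theta$ and $\delta\theta$ in $\Z_p[\Gal(E/k)]/(1+\tau)$ differ by a unit. Since $\Z_p[G]$ is a product of local rings, this unit lifts to a unit $u$ of $\Z_p[G]$. Then $\Theta$ and $u\delta\theta$ agree at the totally odd characters, and both vanish at all the others. Hence they are equal.
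\end{proof}

Let $P\subseteq S'\setminus S$ be a set, possibly empty, of primes that split completely in $K$. The sum $Y_P$ of the summands of $Y$ indexed by $P$ is contained in $D$. Let $f^P\colon V\to Y/Y_P$ be the map induced by $f$.

\begin{proposition}\label{P:radicals}
The map $\alpha\mapsto\overline\alpha/w$, for $w$-Abelian $\alpha\in U$, induces an embedding $\A_{S'}\to V^{\ab}/\overline V$. It carries $\A_{S\cup P}$ onto $\A(f^P)$.
\end{proposition}

\begin{proof}
By \cite[Ch.~IV, Proposition 1.2]{Ta}, an element $\alpha\in K^\times$ is $w$-Abelian if and only if there are $\alpha_\sigma\in K^\times$, for $\sigma\in G$, such that
\begin{equation*}
\alpha^{\sigma-N\sigma}=\alpha_\sigma^w,\qquad
\alpha_\sigma^{\sigma'-N\sigma'}=\alpha_{\sigma'}^{\sigma-N\sigma}.
\end{equation*}
If $\alpha\in U$, then the $\alpha_\sigma$ lie in $U$. These are the relations \eqref{E:abelian} for the generators $w$ and $\sigma-N\sigma$ of $I$. So $U^{\ab}$ consists of the elements $\overline\alpha/w$ with $\alpha\in U$ $w$-Abelian. As the $S'$-class group of $K$ is trivial, every class in $\A_{S'}$ has a representative in $U$. Thus $\A_{S'}\cong U^{\ab}/\overline U$. Under this isomorphism, $\A_{S\cup P}$ corresponds to the classes of those $u$ with $f^P(u)\in D/Y_P$.

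Since $V/U$ is torsion-free, $U^{\ab}/\overline U$ injects into $V^{\ab}/\overline V$. It remains to show that each $u\in V^{\ab}$ with $f^P(u)\in Y/Y_P$ comes from $\A_{S\cup P}$. The class of $f^P(u)$ in $Y/(D+f(V))$ is torsion, so it is zero by Proposition \ref{P:complex}(ii). After changing $u$ by an element of $\overline V$, we may assume $f^P(u)\in D/Y_P$. The elements $x_i\in V$ of \eqref{E:abelian} then satisfy $f(x_i)\in D$, so they lie in $U$. Hence $u\in U^{\ab}$, as required.
\end{proof}

Now tensor $V$, $V_0$ and $f$ with $R$. The torsion submodule of $V$ is $\mu_K$, so we obtain data of the kind studied in Section \ref{S:algebra}. Let $\Phi$ be the resulting matrix. By Propositions \ref{P:complex} and \ref{P:radicals}, the component of $\theta$ in $\Q R$ is a unit times $\vartheta$, and
\begin{equation}\label{E:kernel}
\A_{S,p}=\ker\Phi .
\end{equation}
Here we have used that $I$ annihilates $\A_S$, so that $\A_S\otimes_{\Z[G]}R=\A_{S,p}$. In the same way, $\A_{S\cup P,p}$ is the kernel of the rows of $\Phi$ not indexed by $P$.

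\begin{proof}[Proof of Theorem \ref{T:main}]
The common denominator of the coefficients of $\theta$ is the order of $\theta$ in $\Q[G]/\Z[G]$, and it divides $w$. Let $p\mid w$. The ideal $I$ generates the unit ideal in every local factor of $\Z_p[G]$ other than $R$, so $\theta$ is integral in those factors by \eqref{E:integrality}. The $p$-part of the denominator is therefore the order of $\vartheta$ in $\Q R/R$.

By Theorem \ref{T:determinant}(i), this is the additive order of $\det\Phi$ in $\Z/q\Z$. By Lemma \ref{L:matrix}(i) and \eqref{E:kernel}, it equals $q/\gcd(|\A_{S,p}|,q)$. Taking the product over $p$, we find that the denominator is $w/\gcd(|\A_S|,w)$.
\end{proof}

Next assume $|S|\ge2$. Let $\fa$ be a fractional ideal supported above $S'$. Write $\fa^n=(\beta)$ with $n\ge1$, and set $y=\overline\beta/n\in\Q U$. Then $b=f(y)\in D$ is the part of $\fa$ prime to $S$. For each $v\in S$, the element $\sum_{\sigma\in G_v}\sigma$ annihilates $\theta$, so $\beta^{w\theta}$ has absolute value $1$ at all Archimedean places. It therefore differs from $\varepsilon_{\fa,K/k}^n$ by a root of unity. Hence $\overline{\varepsilon}_{\fa,K/k}/w=\theta y$. By Theorem \ref{T:determinant}(ii), the class of $\varepsilon_{\fa,K/k}$ in $\A_{S',p}\subseteq(\Z/q\Z)^m$ is
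\begin{equation}\label{E:adjugate}
[\varepsilon_{\fa,K/k}]=c'\adj(\Phi)\,(b\bmod I),
\end{equation}
where $c'$ is a unit independent of $\fa$.

\begin{theorem}\label{T:generalBS}
Assume $|S|\ge2$. Let $P$ be a nonempty finite set of primes outside $S$ that split completely in $K$. Set
\begin{equation*}
g=\gcd(|\A_{S,p}|,q),\qquad z=|\A_{S\cup P,p}|/q^{|P|}.
\end{equation*}
Then $z$ is an integer. Let $\mathcal C$ be the group of $z$th powers in $\A_{S\cup P,p}$. Then $e=z\,|\mathcal C\cap\A_{S,p}|/g$ is an integer, and the classes of the $\varepsilon_{\fP,K/k}$, for $\fP$ above $P$, generate
\begin{equation*}
\{\alpha^e:\alpha\in\mathcal C,\ \alpha^{q/g}\in\A_{S,p}\}.
\end{equation*}
\end{theorem}

\begin{proof}
Choose $S'$ to contain $P$, and list the coordinates indexed by $P$ first. By \eqref{E:adjugate}, the classes in question generate the span of the first $|P|$ columns of $\adj\Phi$. Now apply Lemma \ref{L:matrix}(ii).
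\end{proof}

When $w\theta\in q\Z[G]$, the class of $\varepsilon_{\fa,K/k}$ in $K^\times/\mu_KK^{\times q}$ depends only on the ideal class of $\fa$. If the primes above $P$ generate $\Cl_K$, the theorem then describes the group generated by all the Brumer-Stark elements.

\begin{proof}[Proof of Theorem \ref{T:BS}]
Conditions (i) and (ii) are equivalent by Theorem \ref{T:main}, and (iv) implies (iii).

(iii) $\Rightarrow$ (i): Let $\fP\nmid p$ be a prime of $K$ that is completely split over $k$. The valuations of $\varepsilon_{\fP,K/k}$ at the conjugates of $\fP$ are the coefficients of $w\theta$. They are divisible by $q$, since these primes are unramified in $M(k)/K$.

(ii) $\Rightarrow$ (iv): By \eqref{E:adjugate} and Lemma \ref{L:matrix}(iii), condition (ii) implies that the class of every $\varepsilon_{\fa,K/k}$ is an $(|\A_{S,p}|/q)$th power in $\A_{S,p}$. This is the containment asserted in the theorem.

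Let $\A'$ be the analogue of $\A_{S,p}$ for $K/k'$. It contains $\A_{S,p}$, so $q$ divides $|\A'|$. Applying the containment to $K/k'$, we see that the class of $\varepsilon_{\fa,K/k'}$ is an $(|\A'|/q)$th power in $\A'$. The index $[\A':\A_{S,p}]$ divides $|\A'|/q$, so this class lies in $\A_{S,p}$. Thus $M(k')$ is Abelian over $k$. Also, by Theorem \ref{T:main} for $K/k'$, each $\varepsilon_{\fa,K/k'}$ generates the $q$th power of an ideal. So $M(k')/K$ is unramified away from $p$.

Finally, suppose that no $k_v$ with $v\in S$ contains $\mu_p$. Each such $G_v$ has an element $\sigma$ acting nontrivially on $\mu_p$, and $\sigma-1$ is a unit of $R$. Hence
\begin{equation}\label{E:vanishing}
\Z[G/G_v]\otimes_{\Z[G]}R=0\qquad(v\in S).
\end{equation}
Choose $P$ so that the primes above it generate $\Cl_K$. Then $D=Y_P+\dv(U)$. By Proposition \ref{P:complex}(ii) and \eqref{E:vanishing}, the map $f^P\otimes R$ is onto. By \eqref{E:contains}, the rows of $\Phi$ not indexed by $P$ then define a surjection. So $z=1$ in Theorem \ref{T:generalBS}. Since $g=q$, that theorem gives the last assertion.
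\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Smith}]
Let $\A'$ and $R'$ be the analogues of $\A_{S,p}$ and $R$ for $K/k'$. Send $\alpha\in\A'$ to the class of the $q$th root of the prime-to-$S$ part of $(\alpha)$. This maps $\A'$ to the $S$-class group $\Cl_{K,S}$, with kernel contained in $\cO_{K,S}^\times/\mu_K\cO_{K,S}^{\times q}$. By \eqref{E:vanishing} for $K/k'$ and Dirichlet's unit theorem, tensoring with $R'$ kills $\cO_{K,S}^\times/\mu_K$ and identifies $\Cl_K$ with $\Cl_{K,S}$. So $\A'$ embeds in $\Cl_K$ as a $\Gal(K/k')$-module. Every subgroup of order $p$ in $\A'$ is a submodule isomorphic to $\mu_p$. By hypothesis $\A'$ is therefore cyclic, and its order divides $q$.

If $w\theta\in q\Z[G]$, then $M(k')$ has the stated properties by Theorem \ref{T:BS}. Conversely, suppose it has them. Theorem \ref{T:BS} for $K/k'$ shows that $|\A'|=q$ and that the $\varepsilon_{\fa,K/k'}$ generate $\A'$. Since $M(k')/k$ is Abelian, $\A'=\A_{S,p}$. Thus $\A_{S,p}$ is cyclic of order $q$. Theorem \ref{T:BS} for $K/k$ now shows that $w\theta\in q\Z[G]$ and that the $\varepsilon_{\fa,K/k}$ generate $\A_{S,p}$.
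\end{proof}

In the cohomologically trivial case, Theorem \ref{T:main} replaces the sufficient condition of \cite[Theorem 1.2]{Sm} by an exact formula.

\begin{corollary}\label{C:trivial}
If $\mu_K\otimes\Z_p$ is $G$-cohomologically trivial, then
\begin{equation*}
\gcd\bigl(w\zeta_{K/k,S}(\sigma,0),q\bigr)
=\gcd\bigl(|\mathcal E/I\mathcal E|\cdot|\Hom_G(\mu_K,\Cl_{K,S})|,\,q\bigr),
\end{equation*}
where $\mathcal E=\cO_{K,S}^\times/\mu_K$.
\end{corollary}

\begin{proof}
Tensor all modules with $R$. The hypothesis says that $R/I$ has projective dimension $1$. As $R$ is local, $I=aR$ for a non-zero-divisor $a$. Then $U^{\ab}=a^{-1}\overline U$, so $\A_{S,p}$ is isomorphic to the kernel of $\overline U/a\overline U\to D/aD$. The sequence $0\to\mathcal E\to\overline U\to D\to\Cl_{K,S}\to0$ is exact, and $a$ acts injectively on $D$. By the snake lemma, that kernel is an extension of the $a$-torsion of $\Cl_{K,S}$ by $\mathcal E/a\mathcal E$. Now apply Theorem \ref{T:main}.
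\end{proof}

In general, $|\A_S|$ can be computed in the base field. For $\fp\notin S$, call a unit of $k_\fp$ \emph{primary} if it is a $w$th power in some unramified extension of $k_\fp$. Let $\Xi_\fp$ be the group of primary units. It is the full unit group $\cO_\fp^\times$ when $\fp\nmid w$.

\begin{proposition}\label{P:idelic}
Let $\cN$ be the norm group of $K$ in the id\`ele class group of $k$, and let $\Xi\subseteq\cN$ be the image of $\prod_{\fp\notin S}\Xi_\fp$. Then
\begin{equation*}
w\,|\A_S|=[\cN:\cN^w\,\Xi].
\end{equation*}
\end{proposition}

\begin{proof}
By Kummer theory, the classes of $w$-Abelian elements $\alpha$ in $K^\times/K^{\times w}$ correspond to the continuous homomorphisms $\Gal(k^{\ab}/K)\to\mu_K$. By class field theory, these correspond to the continuous homomorphisms $\psi_\alpha\colon\cN\to\mu_K$.

Let $\fP$ lie above $\fp\notin S$, and define $\Xi_\fP\subseteq K_\fP^\times$ in the same way as $\Xi_\fp$. The composite of $\psi_\alpha$ with the norm from $K_\fP$ to $k_\fp$ is the Hilbert symbol against $\alpha$. The orthogonal complement of $\Xi_\fP$ for this symbol consists of the elements whose valuation is divisible by $w$.

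Moreover, the norm maps $\Xi_\fP$ onto $\Xi_\fp$. Indeed, it is onto on units, hence on their $w$th powers. The group $\Xi_\fp/\cO_\fp^{\times w}$ is the unramified part of $H^1(k_\fp,\mu_K)$, so
\begin{equation}\label{E:primary}
\Xi_\fp/\cO_\fp^{\times w}\cong\mu_K/(\sigma_\fp-1)\mu_K,
\end{equation}
and corestriction is onto on unramified cohomology.

It follows that $w\mid\ord_\fP(\alpha)$ if and only if $\psi_\alpha(\Xi_\fp)=1$. The subgroup $\cN^w\Xi$ is closed, since $\Xi$ is compact and $\cN$ is the product of $\mathbb R$ and a compact group. Thus $\cN/\cN^w\Xi$ is dual to the preimage of $\A_S$ in $K^\times/K^{\times w}$. That preimage has order $w|\A_S|$.
\end{proof}

\begin{remark}
Suppose $S$ contains the primes above $p$. Let $k_S$ be the maximal Abelian extension of $k$ unramified outside $S$. Write the pro-$p$ part of $\Gal(k_S/K)$ as $\Z_p^{\,\nu}\times\mathcal T$ with $\mathcal T$ finite. The proposition gives $|\A_{S,p}|=q^{\nu-1}|\mathcal T/q\mathcal T|$. So the $p$-part of the denominator is $q/\gcd(|\mathcal T|,q)$ if $\nu=1$, and is $1$ otherwise. This covers, at $s=0$, the range treated by Gras \cite{Gr}.
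\end{remark}

At the opposite extreme, $S$ contains no finite primes.

\begin{corollary}\label{C:narrow}
Let $k$ be totally real, and let $w$ be the number of roots of unity in its narrow Hilbert class field $K$. Let $E_+$ be the group of totally positive units of $k$, and let $E_{\mathrm{pr}}$ be the subgroup of those that are primary at every prime dividing $w$. For every narrow ideal class $\mathfrak A$ of $k$, the denominator of $\zeta(\mathfrak A,0)$ is
\begin{equation*}
w/\gcd\bigl([E_{\mathrm{pr}}:E_+^w],\,w\bigr).
\end{equation*}
\end{corollary}

\begin{proof}
Let $S$ be the set of Archimedean places, and put $n=[k:\Q]$. The group $\cN/\cN^w\Xi$ is the cokernel of $E_+\to\prod_{\fp\mid w}\cO_\fp^\times/\Xi_\fp$. Let $w_\fp$ be the number of $w$th roots of unity in $k_\fp$. Then $[\cO_\fp^\times:\cO_\fp^{\times w}]=w_\fp/|w|_\fp$, and the group \eqref{E:primary} has order $w_\fp$. So the product has order $w^n$. Since $[E_+:E_+^w]=w^{n-1}$, Proposition \ref{P:idelic} gives
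\begin{equation*}
|\A_S|=w^{n-1}/[E_+:E_{\mathrm{pr}}]=[E_{\mathrm{pr}}:E_+^w].\qedhere
\end{equation*}
\end{proof}

\section{Examples}\label{S:examples}

For real quadratic fields, both sides of Corollary \ref{C:narrow} can be computed by hand. Let $k=\Q(\sqrt n)$ have fundamental unit $\eta$ of norm $1$. Let $(a_0,a_1,\dots)$ be the period of the continued fraction of the reduced quadratic irrational that generates $\cO_k$. For the principal narrow class $\mathfrak A$, one has $12\,\zeta(\mathfrak A,0)=\sum(-1)^ia_i$ (see \cite{Za}). The table lists this value next to $|\A_S|=[E_{\mathrm{pr}}:E_+^w]$, which depends only on the local behavior of $\eta$ at $2$ and $3$. In every row the denominator is $w/|\A_S|$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$n$ & $\eta$ & $w$ & period & $\zeta(\mathfrak A,0)$ & $|\A_S|$\\
\hline
$6$ & $5+2\sqrt6$ & $6$ & $(4,2)$ & $1/6$ & $1$\\
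\hline
$15$ & $4+\sqrt{15}$ & $12$ & $(6,1)$ & $5/12$ & $1$\\
\hline
$34$ & $35+6\sqrt{34}$ & $2$ & $(10,1,4,1)$ & $1$ & $2$\\
\hline
$39$ & $25+4\sqrt{39}$ & $12$ & $(12,4)$ & $2/3$ & $4$\\
\hline
$95$ & $39+4\sqrt{95}$ & $4$ & $(18,1,2,1)$ & $3/2$ & $2$\\
\hline
$321$ & $215+12\sqrt{321}$ & $6$ & $(17,2,5,2)$ & $3/2$ & $3$\\
\hline
\end{tabular}
\end{center}

Consider the last row. Here $K/k$ is cyclic of degree $6$, and $\mu_3$ is not cohomologically trivial. The prime $\fp$ above $3$ splits completely in $K$. Adding it to $S$ would replace $\theta$ by $0$, so results that require $\fp\in S$ say nothing about this denominator. We have $-\eta\equiv1\pmod{\fp^3}$, so $\eta$ is a cube in an unramified extension of $k_\fp$. On the other hand, $2$ splits in $k$ and $\eta\equiv3\pmod4$, so $\eta$ is not a square in any unramified extension of $\Q_2$. Thus $E_{\mathrm{pr}}=\langle\eta^2\rangle$ and $|\A_S|=3$. This gives the denominator $2$, in agreement with the continued fraction.

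Finally, the local hypothesis in the last assertion of Theorem \ref{T:BS} cannot be dropped. Take $k=\Q$, $K=\Q(\sqrt{-3})$, $S=\{3,7,\infty\}$ and $p=3$. The group $\A_{S,3}$ has order $3$ and corresponds to the cubic field of conductor $7$. Since $7$ splits in $K$, we have $\theta=0$, and all the Brumer-Stark elements are roots of unity. Theorem \ref{T:generalBS} accounts for this, since here $z=3$.

\end{document}
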